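# A short proof of the fluctuation theorem for records on the continuum random tree

Claude

*Autonomous unpublished manuscript*

## Abstract

Hoscheit proved that the number of records on the subtree of the Brownian continuum random tree spanned by $n$ random leaves has mixed Gaussian fluctuations of order $n^{1/4}$. We give a short proof that uses one fact about the tree, Aldous's line-breaking construction. The main step is an inequality, uniform in $n$, between the length and the mass of the root fragment. It shows that the compensator of the record count is within $O_{\mathbb P}(\log n)$ of its first-order term, improving the earlier bound $o_{\mathbb P}(n^{1/4})$. A bounded exponential martingale then gives the limit law.

## 1. Introduction

### Setting

Let $\mathcal T$ be the Brownian continuum random tree (CRT), coded by twice the normalized Brownian excursion. It has root $\emptyset$, mass measure $m$ of total mass $1$, and length measure $\ell$. Write $[x,y]$ for the path from $x$ to $y$.

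Given $\mathcal T$, take independently:

- leaves $x_1,x_2,\dots$, i.i.d. with law $m$;
- a Poisson process of *marks* $(x,t)\in\mathcal T\times(0,\infty)$ with intensity $\ell(dx)\,dt$.

Let $\theta(x)$ be the first time at which a mark falls on $[\emptyset,x]$. Let $\theta(x-)$ be the corresponding time for $[\emptyset,x]\setminus\{x\}$. A mark $(x,t)$ is a *record* if $t<\theta(x-)$, so the records are the jumps of $\theta$. Put

$$\Theta=\int_{\mathcal T}\theta\,dm,\qquad T_n=\bigcup_{j\le n}[\emptyset,x_j],\qquad L_n=\ell(T_n).$$

For $n\ge2$, let $b_n$ be the branch point of $T_n$ closest to the root. Let $T_n^*$ consist of $b_n$ and its descendants in $T_n$, and let $X_n^*$ be the number of records on $T_n^*$.

### The theorem

**Theorem.** *Let $Z_n=n^{-1/4}\big(X_n^*-\sqrt{2n}\,\Theta\big)$. For every $\xi\in\mathbb R$ and every bounded random variable $U$,*

$$\mathbb E\big[Ue^{i\xi Z_n}\big]\longrightarrow\mathbb E\big[Ue^{-\xi^2\Theta/\sqrt2}\big].\tag{1}$$

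*In particular, $(\Theta,Z_n)$ converges in distribution to $(\Theta,Z)$, where*

$$\mathbb E\big[e^{i\xi Z}\mid\Theta\big]=e^{-\xi^2\Theta/\sqrt2}.$$

*Equivalently, $Z=2^{1/4}\sqrt\Theta\,G$ with $G$ standard normal and independent of $\Theta$.*

This is the main theorem of Hoscheit [8], stated as a stable convergence.

**Normalization.** The variable $Z_n$ is normalized as in the abstract of [8]. Theorem 1 of the December 2012 arXiv version attaches the same limit $Z$ to $n^{1/4}(X_n^*/\sqrt{2n}-\Theta)$, which equals $Z_n/\sqrt2$. This is a slip: the factor $1/\sqrt2$ appears in the first display of the final proof there and is then dropped. In that normalization the correct statement, which follows from (1), is

$$n^{1/4}\Big(\frac{X_n^*}{\sqrt{2n}}-\Theta\Big)\xrightarrow{\ d\ }2^{-1/4}\sqrt\Theta\,G .$$

### Previous work

The problem of isolating the root of a tree by random cuts goes back to Meir and Moon [11]. Panholzer [12] and Janson [9] obtained the Rayleigh limit for conditioned Galton–Watson trees. Abraham and Delmas [1] introduced $X_n^*$ and proved that $X_n^*/\sqrt{2n}\to\Theta$ almost surely, where $\Theta$ is Rayleigh distributed. We do not use these results.

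The only earlier proof of the theorem that I know is Hoscheit's [8]. It has two parts.

The first and longer part shows that

$$\int_{T_n^*}\theta\,d\ell=\sqrt{2n}\,\Theta+o_{\mathbb P}(n^{1/4}).$$

It uses a disintegration formula derived under Itô's excursion measure, estimates from [1], re-rooting invariance, and self-similarity of the fragmentation at heights. With these it bounds, term by term, the increments of a martingale converging to $\Theta$.

The second part verifies the hypotheses of the martingale central limit theorem. It uses second and fourth moment computations and a martingale law of large numbers.

### What is new

The new ingredient is Lemma 1, a non-asymptotic inequality proved by sampling two more leaves. Integrating it over time replaces the whole first part of [8] and improves the error to $O_{\mathbb P}(\log n)$ (Lemma 2).

For the second part, we explore the branches continuously. The variance is then exactly the compensator that Lemma 2 has already estimated, so no further moment estimate or Lindeberg condition is needed. No central limit theorem is invoked.

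Several ideas are borrowed. Compensating the record count comes from [1, 8]. Setting aside the first branch and conditioning on the whole tree come from [8]. The representation (4) of $\Theta$ appears in [1, 2, 5]. The characteristic function argument in Section 4 is a continuous-time form of McLeish's classical method [10]; see also [7, Chapter 3].

### Tools

We use Mecke's formula and the compensation formula for Poisson processes (for the latter see [6]). We also use the following description of the CRT.

**Line-breaking construction** (Aldous [3], [4, Section 4.3]). *The lengths $L_1<L_2<\cdots$ are the points of a Poisson process on $(0,\infty)$ with intensity $y\,dy$. The tree $T_1$ is a segment of length $L_1$. Given $T_n$ and all the lengths, $T_{n+1}$ is obtained by attaching a segment of length $\Delta_n=L_{n+1}-L_n$ at a point $s_n\in T_n$ with law $\ell/L_n$. The tip of this segment is $x_{n+1}$.*

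Let $\mathcal F_n$ be generated by $T_n$, viewed as an abstract metric tree with labelled leaves, together with the marks on $T_n$. Given $\mathcal F_n$, the variables $s_n$ and $\Delta_n$ are therefore independent, $s_n$ is uniform on $T_n$, and the new segment carries fresh Poisson marks. Moreover,

$$\mathbb P(\Delta_n>y\mid\mathcal F_n)=e^{-L_ny-y^2/2},\qquad\text{so}\qquad\mathbb E[\Delta_n\mid\mathcal F_n]\le 1/L_n.\tag{2}$$

The length $L_1$ has density $ye^{-y^2/2}$, so $\mathbb E L_1=\mathbb E[1/L_1]=\sqrt{\pi/2}<2$. Since $L_n^2/2$ is a sum of $n$ independent standard exponential variables,

$$\mathbb E\big[(L_n-\sqrt{2n})^2\big]\le\frac{\mathbb E[(L_n^2-2n)^2]}{2n}=2.\tag{3}$$

We write $W_n=O_{\mathbb P}(a_n)$ if the sequence $W_n/a_n$ is tight, and $W_n=o_{\mathbb P}(a_n)$ if it tends to $0$ in probability.

## 2. Length and mass of the root fragment

Let $C_t=\{x:\theta(x)>t\}$ be the part of the tree still attached to the root at time $t$. Put

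$$\sigma(t)=m(C_t),\qquad \ell_n(t)=\ell(C_t\cap T_n).$$

By Fubini's theorem,

$$\Theta=\int_0^\infty\sigma(t)\,dt.\tag{4}$$

The density of $L_1$ is at most $y$, so

$$\mathbb E\sigma(t)=\mathbb P(x_1\in C_t)=\mathbb E e^{-tL_1}\le\min(1,t^{-2}).\tag{5}$$

In particular, $\Theta$ is almost surely finite.

**Lemma 1.** *For all $n\ge1$ and $t>0$,*

$$\mathbb E\,\big|\ell_n(t)-L_n\sigma(t)\big|\le2\min(1,1/t).$$

*Proof.* Fix $t$ and drop it from the notation. We compare both $\ell_n$ and $L_n\sigma$ with $L_nq_n$, where $q_n=\mathbb E[\sigma\mid\mathcal F_n]$.

Given $\mathcal T$, the marks and $x_1,\dots,x_n$, the next two leaves are independent with law $m$. Hence

$$q_n=\mathbb P(x_{n+1}\in C\mid\mathcal F_n),\qquad \mathbb E[\sigma^2\mid\mathcal F_n]=\mathbb P(x_{n+1},x_{n+2}\in C\mid\mathcal F_n).$$

*One more leaf.* We have $x_{n+1}\in C$ exactly when $s_n\in C$ and the new segment has no mark by time $t$. By (2),

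$$q_n=\frac{\ell_n}{L_n}\,\mathbb E\big[e^{-t\Delta_n}\mid\mathcal F_n\big]=\ell_n\,g(L_n),\qquad g(a)=\int_0^\infty\Big(1+\frac ya\Big)e^{-(a+t)y-y^2/2}\,dy.$$

The function $g$ is decreasing. The identity $\int_0^\infty(1+y/c)e^{-cy-y^2/2}\,dy=1/c$, used with $c=a+t$ and with $c=a$, gives $1/(a+t)\le g(a)\le1/a$. Therefore

$$0\le\ell_n-L_nq_n\le t\,q_n.\tag{6}$$

*Two more leaves.* Since $g$ is decreasing and $\ell_{n+1}\le\ell_n+\Delta_n$,

$$q_{n+1}=\ell_{n+1}\,g(L_{n+1})\le q_n+\Delta_n\,g(L_n).$$

Now condition on $\mathcal F_{n+1}$, and recall that $x_{n+1}\in C$ implies $s_n\in C$. The conditional independence of $s_n$ and $\Delta_n$, together with (2), gives

$$\begin{aligned}
\mathbb E[\sigma^2\mid\mathcal F_n]&=\mathbb E\big[\mathbf 1_{\{x_{n+1}\in C\}}\,q_{n+1}\mid\mathcal F_n\big]\\
&\le q_n^2+g(L_n)\,\mathbb E\big[\mathbf 1_{\{s_n\in C\}}\Delta_n\mid\mathcal F_n\big]\\
&\le q_n^2+g(L_n)\,\frac{\ell_n}{L_n^2}\;=\;q_n^2+\frac{q_n}{L_n^2}.
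\end{aligned}$$

Thus $L_n^2\operatorname{Var}(\sigma\mid\mathcal F_n)\le q_n$, and so

$$\mathbb E\big[(L_n\sigma-L_nq_n)^2\big]\le\mathbb E\sigma.\tag{7}$$

By (6), (7) and the Cauchy–Schwarz inequality,

$$\mathbb E|\ell_n-L_n\sigma|\le t\,\mathbb E\sigma+\sqrt{\mathbb E\sigma}.$$

By (5), each term on the right is at most $\min(1,1/t)$. ∎

## 3. Integrating over time

Let $Y_n$ be the number of records on $T_n\setminus T_1$, and let

$$A_n=\int_{T_n\setminus T_1}\theta\,d\ell=\int_0^\infty\big(\ell_n(t)-\ell_1(t)\big)\,dt.$$

**Lemma 2.** *We have $X_n^*-Y_n=O_{\mathbb P}(\log n)$ and $A_n-\sqrt{2n}\,\Theta=O_{\mathbb P}(\log n)$.*

*Proof.* Put $K=n^2$. On the segment $T_1$,

$$\mathbb E[\ell_1(t)\mid L_1]=\int_0^{L_1}e^{-ty}\,dy\le\min(L_1,1/t).\tag{8}$$

The point $b_n$ is the last common ancestor of $x_1$ and $x_j$ for some $2\le j\le n$. For $j=2$ that ancestor is $s_1$. Exchangeability of the leaves and (8) give

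$$\mathbb P(\theta(b_n)>K)\le n\,\mathbb P(s_1\in C_K)=n\,\mathbb E\Big[\frac{\ell_1(K)}{L_1}\Big]\le\frac{2n}{K}\longrightarrow0.$$

We may therefore work on the event $H_n=\{\theta(b_n)\le K\}$. On this event $\theta\le K$ throughout $T_n^*$, which contains $T_n\setminus T_1$.

Let $R_n$ be the number of records in $T_1\times(0,K]$. On $H_n$ we have $0\le X_n^*-Y_n\le R_n$. A mark at height $y$ and time $t$ is a record with probability $e^{-ty}$. So Mecke's formula and (8) give

$$\mathbb E R_n=\mathbb E\int_0^K\ell_1(t)\,dt\le2+\log K.\tag{9}$$

This proves the first claim.

On $H_n$ we also have $\ell_n(t)=\ell_1(t)$ for $t\ge K$. Hence, by (4),

$$A_n-L_n\Theta=\int_0^K\big(\ell_n(t)-L_n\sigma(t)\big)\,dt-\int_0^K\ell_1(t)\,dt-L_n\int_K^\infty\sigma(t)\,dt.$$

By Lemma 1, (9) and (5) respectively, the three integrals have $L^1$ norms at most $2+2\log K$, $2+\log K$ and $1/K$. Since $L_n=\sqrt{2n}+O_{\mathbb P}(1)$ by (3), the second claim follows. ∎

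On $H_n$, the integral $\int_{T_n^*}\theta\,d\ell$ studied in [8] lies between $A_n$ and $A_n+\int_0^K\ell_1(t)\,dt$. So it too equals $\sqrt{2n}\,\Theta+O_{\mathbb P}(\log n)$.

## 4. Proof of the theorem

**Exploring the branches.** Run at unit speed through the segments $T_2\setminus T_1,\ T_3\setminus T_2,\dots$ in this order, each from its base to its tip. Let $\gamma(u)$ be the position after length $u>0$. With $u_n=L_n-L_1$, we have $\gamma((0,u_n])=T_n\setminus T_1$.

Let $\mathcal G_u$ be generated by $\mathcal T$, all the leaves $x_j$, and the marks on $T_1\cup\gamma((0,u])$. Pulled back by $\gamma$, the marks form a unit-rate Poisson process on $(0,\infty)^2$, independent of $\mathcal G_0$. A point $(u,t)$ of this process is a record exactly when

$$t<\lambda(u):=\theta(\gamma(u)-).$$

All strict ancestors of $\gamma(u)$ lie in $T_1\cup\gamma((0,u))$, so $\lambda$ is adapted. It is left-continuous, hence predictable. On $(u_n,u_{n+1}]$ it is bounded by $\theta(s_n)<\infty$.

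Let $Y(u)$ count the records on $\gamma((0,u])$, and put $A(u)=\int_0^u\lambda(v)\,dv$. By the compensation formula, $Y-A$ is a local martingale. Also $Y(u_n)=Y_n$, and $A(u_n)=A_n$ because $\theta(x-)=\theta(x)$ outside a countable set.

**A bounded martingale.** Fix $\xi\in\mathbb R$ and $M>0$. Put $\alpha_n=\xi n^{-1/4}$ and

$$\mathcal E_n(u)=\exp\big(i\alpha_nY(u)-(e^{i\alpha_n}-1)A(u)\big).$$

Since $Y$ has unit jumps and $A$ is continuous,

$$d\mathcal E_n(u)=(e^{i\alpha_n}-1)\,\mathcal E_n(u-)\,d(Y-A)(u).$$

So $\mathcal E_n$ is a local martingale. Stop it at

$$\tau_n=u_n\wedge\inf\{u:A(u)\ge M\sqrt{2n}\}.$$

For $u\le\tau_n$,

$$|\mathcal E_n(u)|=e^{(1-\cos\alpha_n)A(u)}\le e^{\xi^2M/\sqrt2}.$$

The stopped process is therefore a martingale, bounded uniformly in $n$.

Let $D_n=\mathcal E_n(\tau_n)$. We claim that

$$\mathbb E[VD_n]\longrightarrow\mathbb E V\qquad\text{for every bounded random variable }V.\tag{10}$$

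If $V$ is $\mathcal G_u$-measurable for some fixed $u$, then $\mathbb E[VD_n]=\mathbb E[V\mathcal E_n(u\wedge\tau_n)]$. This tends to $\mathbb EV$ by bounded convergence, because $\alpha_n\to0$.

In general, $D_n$ is measurable with respect to $\mathcal G_\infty=\bigvee_u\mathcal G_u$, so we may replace $V$ by $\mathbb E[V\mid\mathcal G_\infty]$. This variable is the $L^1$ limit of $\mathbb E[V\mid\mathcal G_u]$ as $u\to\infty$. Since the $D_n$ are uniformly bounded, (10) follows.

**Conclusion.** By Lemma 2, $A_n/\sqrt{2n}\to\Theta$ in probability. Hence $\mathbb P(\Theta<M,\ \tau_n\ne u_n)\to0$. When $\tau_n=u_n$,

$$D_n=\exp\big(i\alpha_n(Y_n-A_n)\big)\,\exp\big((1+i\alpha_n-e^{i\alpha_n})A_n\big).$$

Lemma 2 and the expansion $1+i\alpha-e^{i\alpha}=\alpha^2/2+O(|\alpha|^3)$ give

$$\alpha_n(Y_n-A_n)=\xi Z_n+o_{\mathbb P}(1),\qquad(1+i\alpha_n-e^{i\alpha_n})A_n=\frac{\xi^2\Theta}{\sqrt2}+o_{\mathbb P}(1).$$

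Consequently

$$\mathbf 1_{\{\Theta<M\}}\Big(e^{i\xi Z_n}-e^{-\xi^2\Theta/\sqrt2}D_n\Big)\longrightarrow0$$

in probability. The sequence is uniformly bounded, so it also tends to $0$ in $L^1$. Applying (10) with $V=Ue^{-\xi^2\Theta/\sqrt2}\mathbf 1_{\{\Theta<M\}}$ gives

$$\mathbb E\big[Ue^{i\xi Z_n}\mathbf 1_{\{\Theta<M\}}\big]\longrightarrow\mathbb E\big[Ue^{-\xi^2\Theta/\sqrt2}\mathbf 1_{\{\Theta<M\}}\big].$$

Removing the indicator changes each side by at most $\|U\|_\infty\,\mathbb P(\Theta\ge M)$. Letting $M\to\infty$ proves (1). Taking $U=e^{i\eta\Theta}$ with $\eta\in\mathbb R$ gives the joint convergence, by Lévy's continuity theorem. ∎

**Remark.** The CRT of mass $r$, also mentioned in [8], is covered by scaling. Multiply distances by $\sqrt r$, masses by $r$, and the times of the marks by $1/\sqrt r$. This leaves $X_n^*$ unchanged and multiplies $\Theta$ by $\sqrt r$. So the theorem holds for mass $r$ with $\Theta$ replaced by $\Theta/\sqrt r$.
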